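\documentclass{article}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Solution of the center problem for the Abel differential equation whose cubic coefficient has two zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The composition conjecture asserts that the Abel equation $y'=p(x)y^2+q(x)y^3$ has a center only if the antiderivatives of $p$ and $q$ are functions of one periodic function. It is false in general. We prove it for all periodic equations in which $q$ has two zeros per period, and for their counterparts on a segment. The coefficients may be polynomials or trigonometric polynomials of any degrees, or merely continuous, and no parameter is involved. For four zeros the statement fails. For any number of zeros we show that a counterexample must satisfy explicit conditions at the critical points of $\int q$. As applications, we solve the Poincar\'e center-focus problem on an open set of systems with homogeneous nonlinearities of each odd degree, and for $C^1$ Li\'enard systems whose linear part has non-real eigenvalues. The proofs treat the Abel equation as the chordal Loewner equation.
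\end{abstract}

\section{Introduction}

Consider the Abel differential equation
\begin{equation}\label{abel}
y'=p(x)y^2+q(x)y^3,
\end{equation}
where $p,q$ are real continuous functions on $[a,b]$. It has a \emph{center} on $[a,b]$ if $y(a)=y(b)$ for every sufficiently small solution. The interest in centers of \eqref{abel} comes from the Poincar\'e center-focus problem for the system
\begin{equation}\label{sys}
\dot x=-y+F(x,y),\qquad \dot y=x+G(x,y).
\end{equation}
Let $F,G$ be homogeneous polynomials of degree $n\ge2$. In polar coordinates \eqref{sys} reads $\dot r=r^nA(\theta)$, $\dot\theta=1+r^{n-1}B(\theta)$, where $A,B$ are trigonometric polynomials. Cherkas's substitution $\rho=r^{n-1}/(1+r^{n-1}B)$ from \cite{ch1} turns this into
\begin{equation}\label{cher}
\frac{d\rho}{d\theta}=\bigl((n-1)A-B'\bigr)\rho^2-(n-1)AB\,\rho^3 .
\end{equation}
Thus \eqref{sys} has a center at the origin exactly when \eqref{cher} has a center on $[0,2\pi]$.

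Let $P,Q$ be antiderivatives of $p,q$. Alwash and Lloyd \cite{al} observed that \eqref{abel} has a center whenever the \emph{composition condition}
\begin{equation}\label{cc}
P=\widetilde P\circ W,\qquad Q=\widetilde Q\circ W,\qquad W(a)=W(b)
\end{equation}
holds for some functions $\widetilde P,\widetilde Q,W$. The composition conjecture is the converse statement. It was disproved for trigonometric coefficients in \cite{alw} and for polynomial coefficients in \cite{ggs}; see also \cite{gav}. So the problem is to find out where the converse does hold. Positive results are known in low degrees (see, e.g., \cite{ggs2}) and for the center conditions at infinity \cite{bry}. Pakovich \cite{pak} proved it for real polynomial \emph{parametric} centers, introduced in \cite{bfy}. There the equation is assumed to keep its center when $q$ is multiplied by any constant. That assumption yields the moment conditions $\int P^idQ=\int Q^idP=0$, which are not available for a single equation.

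In this paper we deal with a single equation, with no restriction on degrees. Since a center requires $Q(a)=Q(b)$, the function $q$ must change sign. We give a complete answer when it does so the least possible number of times.

\begin{theorem}\label{t1}
Let $p,q$ be continuous on $[a,b]$. Assume that $q$ has exactly one zero in $(a,b)$, or that it has exactly two, changes sign at both, and $q(a)q(b)\ne0$. Then the following are equivalent:
\begin{enumerate}
\item[1)] equation \eqref{abel} has a center on $[a,b]$;
\item[2)] $Q(a)=Q(b)$, and $P=\widetilde P\circ Q$ for a continuous function $\widetilde P$;
\item[3)] $Q(a)=Q(b)$, and $\int_a^bQ^i\,dP=0$ for all $i\ge0$.
\end{enumerate}
\end{theorem}

In particular, for such $q$ every center is parametric, and the coefficients $p$ giving a center form a linear space. The theorem covers all periodic equations in which $q$ has two zeros per period: take one of these zeros for $a$.

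\begin{corollary}\label{c1}
a) Let $p,q\in\R[x]$, with $q$ as in Theorem \ref{t1}. Then \eqref{abel} has a center on $[a,b]$ if and only if \eqref{cc} holds for some $\widetilde P,\widetilde Q,W\in\R[x]$.

b) Let $p,q$ be real trigonometric polynomials, and let $q$ have exactly two zeros on $[0,2\pi)$. Then \eqref{abel} has a center on $[0,2\pi]$ if and only if \eqref{cc} holds for some $\widetilde P,\widetilde Q\in\R[x]$ and a trigonometric polynomial $W$.
\end{corollary}

The number two is sharp: in Section \ref{ex} we exhibit a trigonometric center with four simple zeros of $q$ for which \eqref{cc} fails. For polynomials we do not know the exact threshold. In the example of \cite{ggs}, $q$ has five zeros in $(a,b)$.

For an arbitrary number of zeros, the same method restricts the possible counterexamples.

\begin{theorem}\label{t2}
Let $p,q$ be real trigonometric polynomials. Assume that \eqref{abel} has a center on $[0,2\pi]$ and that \eqref{cc} fails. Put $V=\int_0^{2\pi}|p|\,dx$ and $D=\max Q-\min Q$. Then $q$ has $k\ge2$ distinct zeros $c_1,\dots,c_k$ in $[0,2\pi)$ such that
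\begin{equation}\label{ineq}
Q(c_j)\ge\max Q-\tfrac12V\bigl(V+\sqrt{2D}\bigr),\qquad 1\le j\le k.
\end{equation}
If all zeros of $q$ are simple, the $c_j$ can be chosen to be local maxima of $Q$ satisfying in addition
\begin{equation}\label{rel}
\sum_{j=1}^k\operatorname{arsinh}\frac{p(c_j)}{2\sqrt{|q'(c_j)|}}=0 .
\end{equation}
\end{theorem}

So the conjecture also holds whenever the maximum of $Q$ exceeds its values at all other critical points by more than $\frac12V(V+\sqrt{2D})$.

We have two applications to the Poincar\'e problem. In the first, $n$ is odd, so that $A$ and $B$ are $\pi$-periodic. The hypothesis holds on a nonempty open set of systems of each odd degree.

\begin{theorem}\label{t3}
Let $F,G$ be homogeneous of odd degree $n\ge3$. Assume that $B$ has no real zeros and that $A$ has exactly two zeros on $[0,\pi)$. Then \eqref{sys} has a center at the origin if and only if $\int A\,d\theta$ and $B$ are polynomials in one trigonometric polynomial.
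\end{theorem}

The second concerns the Li\'enard system
\begin{equation}\label{lien}
\dot x=w-P(x),\qquad \dot w=-q(x),\qquad P(0)=q(0)=0,
\end{equation}
with $Q=\int_0^xq$. For analytic $P,q$ its centers were described by Cherkas \cite{ch2}; see also \cite{chr}. That argument rests on power series. We show that analyticity is not needed.

\begin{theorem}\label{t4}
Let $P,q$ be of class $C^1$, and let $P'(0)^2<4q'(0)$. Then \eqref{lien} has a center at the origin if and only if $P(x_1)=P(x_2)$ for all small $x_1,x_2$ with $Q(x_1)=Q(x_2)$.
\end{theorem}

These results do not solve the center problem in general. When $q$ has four or more zeros per period, we obtain only the necessary conditions of Theorem \ref{t2}.

The proofs start from the substitution $w=1/y+P$, which takes \eqref{abel} to
\begin{equation}\label{w}
w'=-\frac{q(x)}{w-P(x)} .
\end{equation}
On an interval where $Q$ is monotone this is the chordal Loewner equation, with time $-Q$ and driving function $P$. The transition map of \eqref{abel} is therefore a conformal map of a slit half-plane. The slit can be recovered from the boundary values of this map, and it determines $P$ as a function of $Q$. Analytic continuation of the return map of \eqref{abel} was studied earlier in \cite{fry}, and the facts about slits that we use are due to Marshall--Rohde \cite{mr} and Lind \cite{lind}. We are not aware of a previous use of the Loewner equation in the center problem.

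Section 2 contains the required results on the Loewner equation. Theorems \ref{t1} and \ref{t2} are proved in Section 3, and planar systems are treated in Section 4.

\section{The Loewner equation}

\subsection{Slits}

We begin with standard facts; see \cite[Chapter 4]{law}. Let $\Hp$ be the upper half-plane, and let $\lambda$ be a real continuous function on $[0,T]$. Consider the equation
\begin{equation}\label{L}
\dot g=\frac1{g-\lambda(t)} .
\end{equation}
The solution $g_t(w)$ with initial value $w\in\Hp$ exists until it meets $\lambda$. Let $K_t$ be the set of $w\in\Hp$ for which this happens at some time $\le t$. Then $g_t$ maps $\Hp\setminus K_t$ conformally onto $\Hp$, and
\begin{equation}\label{norm}
g_t(w)=w+t/w+O(w^{-2}),\qquad w\to\infty .
\end{equation}
A conformal map onto $\Hp$ of the form $w+o(1)$ is unique. Hence the set $K_t$ determines both the map $g_t$ and the number $t$.

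Put $f=g_T^{-1}$. For a real $u\neq\lambda(T)$, follow the real solution of \eqref{L} with $g(T)=u$ backwards in time. If it does not meet $\lambda$ on $[0,T]$, we call $u$ \emph{regular}. In this case $f$ extends holomorphically to a neighborhood of $u$, and $f(u)=g(0)$. Otherwise we denote by $s(u)$ the time at which the solution meets $\lambda$. We also put $s(\lambda(T))=T$.

The next theorem is stated for the normalization \eqref{L}. With the numerator $2$ used in \cite{mr,lind}, the constant $2\sqrt2$ becomes $4$.

\begin{theorem}[\cite{mr,lind}]\label{slit}
Assume that $|\lambda(t)-\lambda(s)|\le C|t-s|^{1/2}$ with $C<2\sqrt2$.

a) There is a simple arc $\gamma:[0,T]\to\overline\Hp$ with $\gamma(0)=\lambda(0)$ and $K_t=\gamma(0,t]\subset\Hp$. The map $f$ extends continuously to $\overline\Hp$. The non-regular points form a segment $[v^-,v^+]$ with $v^-<\lambda(T)<v^+$. The function $s$ maps each of $[v^-,\lambda(T)]$ and $[\lambda(T),v^+]$ homeomorphically onto $[0,T]$, and $f(u)=\gamma(s(u))$ on these segments. The regular points are mapped homeomorphically onto $\R\setminus\{\lambda(0)\}$.

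b) The arc $\gamma$ is the image of a segment under a quasiconformal map of the plane.
\end{theorem}

Part a) holds for every Lipschitz function $\lambda$. To see this, cut $[0,T]$ into segments short enough for the hypothesis to hold, and compose the corresponding maps.

\subsection{Recovering the driving function}

The functions $\lambda$ arising from \eqref{abel} may behave badly at $t=0$, which corresponds to a zero of $q$. Call $\lambda$ \emph{admissible} if it is continuous on $[0,T]$ and Lipschitz on $[\varepsilon,T]$ for each $\varepsilon>0$.

\begin{lemma}\label{l1}
Let $\lambda$ be admissible. Then there are a number $v>\lambda(T)$ and a map $\Gamma:(0,T]\to\Hp$ with the following properties.
\begin{enumerate}
\item[1)] $K_t=\Gamma(0,t]$ for $0<t\le T$.
\item[2)] The points of $[\lambda(T),v)$ are not regular, and $s$ is a decreasing homeomorphism of this interval onto $(0,T]$. The map $f$ extends continuously to it, with $f(u)=\Gamma(s(u))$.
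\item[3)] All points $u>v$ are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{slit}, a) to the restriction of $\lambda$ to $[\varepsilon,T]$. Denote the resulting objects by $\gamma_\varepsilon$, $f_\varepsilon$, $v_\varepsilon^+$. Then $f=g_\varepsilon^{-1}\circ f_\varepsilon$. For $t>\varepsilon$, the point $\Gamma(t)=g_\varepsilon^{-1}(\gamma_\varepsilon(t))$ is the only point of $\Hp$ whose solution meets $\lambda$ exactly at time $t$. So $\Gamma(t)$ does not depend on $\varepsilon$. Every solution starting in $\Hp$ exists for a positive time, and 1) follows.

For $\lambda(T)\le u<v_\varepsilon^+$ we have $f_\varepsilon(u)=\gamma_\varepsilon(s(u))\in\Hp$, and $g_\varepsilon^{-1}$ is holomorphic at this point. This proves 2) with $v=\sup_\varepsilon v_\varepsilon^+$. The supremum is finite because all large $u$ are regular.

Finally, let $u>\tilde u>v$. The solutions $g,\tilde g$ with these final values exist on $(0,T]$ and stay above $\lambda$. Since
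$$\frac{d}{dt}(g-\tilde g)=-\frac{g-\tilde g}{(g-\lambda)(\tilde g-\lambda)}<0,$$
we have $g-\lambda>g-\tilde g\ge u-\tilde u$ on $(0,T]$. Hence $u$ is regular.
\end{proof}

The following lemma is the main tool. It says that the germ of $f$ at the point $v$, even up to an unknown analytic change of variable, determines the germ of $\lambda$ at $0$.

\begin{lemma}\label{l2}
Let $\lambda_1,\lambda_2$ be admissible, and let $f_i,v_i$ be the corresponding maps and numbers. Let $\chi$ be a real analytic function near $v_1$ with $\chi(v_1)=v_2$ and $\chi'(v_1)>0$. Assume that $f_1(u)=f_2(\chi(u))$ for all $u>v_1$ close to $v_1$. Then $\lambda_1(t)=\lambda_2(t)$ for all small $t$.
\end{lemma}

\begin{proof}
Take a small disc centered at $v_1$. The function $\chi$ is holomorphic in it and maps its upper half into $\Hp$. The functions $f_1$ and $f_2\circ\chi$ are holomorphic in the upper half. They extend holomorphically across the right radius, on which they coincide. Therefore they coincide in the upper half, and by continuity on the left radius. By Lemma \ref{l1}, for all $u<v_1$ close to $v_1$ we get
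$$\Gamma_1\bigl(s_1(u)\bigr)=\Gamma_2\bigl(s_2(\chi(u))\bigr).$$

Fix such a point $u_0$, and put $t_1=s_1(u_0)$, $t_2=s_2(\chi(u_0))$. As $u$ runs over $[u_0,v_1)$, the left side runs over $\Gamma_1(0,t_1]$ and the right side over $\Gamma_2(0,t_2]$. Thus the set $K_{t_1}$ for $\lambda_1$ equals the set $K_{t_2}$ for $\lambda_2$. It follows that $t_1=t_2$, and that the two maps $g_{t_1}$ are the same.

As $u_0$ varies, $t_1$ takes all small positive values. So the maps $g_t$ for $\lambda_1$ and $\lambda_2$ coincide for all small $t$, and \eqref{L} gives $\lambda_1(t)=\lambda_2(t)$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\subsection{Plan of the proof}

Assume that \eqref{abel} has a center on $[a,b]$. The function $z=1/y$ satisfies
\begin{equation}\label{z}
z'=-p-q/z,\qquad\text{that is,}\qquad (z^2/2+Q)'=-pz .
\end{equation}
For $z_0=z(a)\to\infty$, equation \eqref{z} gives
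$$z(b)-z(a)=-\bigl(P(b)-P(a)\bigr)-\int_a^b\frac{q\,dx}{z},\qquad \int_a^b\frac{q\,dx}{z}=\frac{Q(b)-Q(a)}{z_0}+O(z_0^{-2}).$$
Hence $P(a)=P(b)$ and $Q(a)=Q(b)$.

We extend $p,q,P,Q$ to $\R$ with period $L=b-a$. Then $P,Q$ are continuous, while $p,q$ may have jumps. Accordingly, in Sections 3.2 and 3.3 we only assume that $p,q$ are piecewise continuous and $L$-periodic, that $P,Q$ are $L$-periodic, and that all large solutions of \eqref{z} are $L$-periodic.

We first enlarge the positive periodic solutions $y$ as far as possible, and obtain a limiting solution that has poles. If it has only one pole per period, Lemma \ref{l2} shows that the curve $(P,Q)$ retraces itself near that pole. In the situation of Theorem \ref{t1} we can always arrange that the pole is unique. In the situation of Theorem \ref{t2} there must be at least two poles, and these are the points $c_j$.

\subsection{The limiting solution}

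Call a solution of \eqref{z} \emph{positive} if it is defined and positive on $[a,b]$. Solutions do not cross one another, and they cannot escape to $+\infty$. Hence the initial values of positive solutions form an open interval unbounded above. The map $z(a)\mapsto z(b)$ is real analytic on this interval and is the identity near $+\infty$. So all positive solutions are periodic.

Let $z_*$ be the pointwise infimum of the positive solutions. Put $w_*=z_*+P$. We call the zeros of $z_*$ \emph{poles}, since they are the poles of $y=1/z_*$.

\begin{lemma}\label{l3}
The function $z_*$ is continuous and periodic, and $(z_*^2/2+Q)'=-pz_*$. Every solution that exceeds $z_*$ at one point is positive and periodic. Poles exist, and each pole $c$ satisfies $q(c-0)\ge0\ge q(c+0)$.
\end{lemma}

\begin{proof}
The function $z_*$ is a decreasing limit of positive solutions. Passing to the limit in the integrated form of the second equation in \eqref{z}, we get the first assertion. The values of the positive solutions at a point $x$ fill the interval $(z_*(x),\infty)$, which gives the second assertion.

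If $z_*$ had no zeros, it would be a positive solution. Then a slightly smaller initial value would also give a positive solution, which is impossible.

Assume now that $q(c+0)>0$. Choose $\eta,\delta>0$ such that $pz+q\ge\eta$ for $c<x<c+\delta$ and $0<z\le\eta$. A positive solution with $z(c)\le\eta$ satisfies $(z^2/2)'\le-\eta$ on $(c,c+\delta)$. Hence $z(c)^2\ge2\eta\delta$. So $z_*(c)>0$. The case $q(c-0)<0$ is the same with $x$ reversed.
\end{proof}

\subsection{The case of one pole}

\begin{proposition}\label{main}
Assume that $c$ is the only pole modulo $L$. Assume also that $q>0$ on a punctured left neighborhood of $c$, and $q<0$ on a punctured right neighborhood of $c$. Then $P(x_1)=P(x_2)$ for all $x_1<c<x_2$ close to $c$ such that $Q(x_1)=Q(x_2)$.
\end{proposition}

\begin{proof}
For small $t\ge0$ define $x_-(t)\le c\le x_+(t)$ by $Q(x_\pm(t))=Q(c)-t$, and put
\begin{equation}\label{lam}
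\lambda_\pm(t)=P(x_\pm(t)).
\end{equation}
If $T>0$ is small, both $\lambda_\pm$ are admissible on $[0,T]$. On each side of $c$, the substitution $x=x_\pm(t)$ turns \eqref{w} into \eqref{L} with $\lambda=\lambda_\pm$. Let $f_\pm$ and $v_\pm$ be the corresponding maps and numbers, and put $\xi_\pm=x_\pm(T)$. Thus $f_\pm$ sends the value of a solution of \eqref{w} at $\xi_\pm$ to its value at $c$.

We claim that $v_\pm=w_*(\xi_\pm)$. Every $u>w_*(\xi_\pm)$ is regular by Lemma \ref{l3}, so $v_\pm\le w_*(\xi_\pm)$. On the other hand, $w_*$ is a solution of \eqref{w} between $c$ and $\xi_\pm$, and it meets $P$ at $c$. Hence $w_*(\xi_\pm)$ is not regular, and $w_*(\xi_\pm)\le v_\pm$ by Lemma \ref{l1}.

The segment $[\xi_+,\xi_-+L]$ contains no poles, so $w_*>P$ on it. Therefore the transition map $\chi$ of \eqref{w} along this segment is real analytic near $v_+$. It satisfies $\chi(v_+)=v_-$ and $\chi'(v_+)>0$. For $u>v_+$, the solution with $w(\xi_+)=u$ is periodic, whence
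$$f_+(u)=w(c)=w(c+L)=f_-(\chi(u)).$$
By Lemma \ref{l2}, $\lambda_+=\lambda_-$ near $0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}

Each of the conditions 1), 2), 3) implies that $P(a)=P(b)$ and $Q(a)=Q(b)$. So we may pass to the periodic extension. By the assumption on $q$, there are points $c<d<c+L$ such that
\begin{equation}\label{star}
q(x\pm0)<0\ \text{ for }\ c<x<d,\qquad q(x\pm0)>0\ \text{ for }\ d<x<c+L .
\end{equation}
If $q$ has only one zero in $(a,b)$, then one of $c,d$ is congruent to $a$. Formula \eqref{lam} now defines $\lambda_\pm$ on all of $[0,T]$, where $T=Q(c)-Q(d)$. Condition 2) means that $\lambda_+=\lambda_-$.

\medskip\noindent
\emph{2) is equivalent to 3).} The functions $\lambda_\pm$ are continuous and of bounded variation, and $\lambda_+(0)=\lambda_-(0)$. Moreover,
$$\int_a^bQ^i\,dP=\int_0^T(Q(c)-t)^i\,d(\lambda_+-\lambda_-).$$
The equivalence follows from the Weierstrass approximation theorem.

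\medskip\noindent
\emph{2) implies 1).} Every large solution of \eqref{w} has the form $w=h(Q(x))$, where $h$ solves $h'(\tau)=-1/(h(\tau)-\widetilde P(\tau))$. Hence $w(a)=w(b)$, and so $y(a)=y(b)$.

\medskip\noindent
\emph{1) implies 2).} We first show that $\lambda_+=\lambda_-$ near $0$ for every piecewise continuous periodic center satisfying \eqref{star}.

The change $y\to-y$, $p\to-p$ preserves the center and the assertion. So we may assume that $d$ is not a point of strict local maximum of $P$. By Lemma \ref{l3} and \eqref{star}, the only possible poles are $c$ and $d$. Hence $w_*'=-q/z_*$ on $(c,d)$ and on $(d,c+L)$, and $w_*$ has a strict local maximum at $d$. If $d$ were a pole, then for $x\ne d$ close to $d$ we would have
$$P(x)\le w_*(x)<w_*(d)=P(d),$$
contrary to our assumption. Thus $c$ is the only pole, and Proposition \ref{main} gives $\lambda_+=\lambda_-$ near $0$.

Now let $t_0$ be the largest number such that $\lambda_+=\lambda_-$ on $[0,t_0]$, and suppose that $t_0<T$. The transition maps of \eqref{w} from $c$ to $x_+(t_0)$ and from $c+L$ to $x_-(t_0)+L$ coincide, since both are equal to $g_{t_0}$. The functions $P$ and $Q$ take equal values at the two ends of the segment $[x_+(t_0),\,x_-(t_0)+L]$. Consequently \eqref{abel} has a center on this segment. Extend the equation periodically from this segment. The extension satisfies \eqref{star}, with the endpoint of the segment in the role of $c$. By what we have just proved, $\lambda_+=\lambda_-$ to the right of $t_0$ as well. This contradiction proves the theorem. \qed

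\begin{proof}[Proof of Corollary \ref{c1}]
Only the necessity requires a proof.

a) By the L\"uroth theorem, $\R(P,Q)=\R(W)$, where $W$ is a polynomial and $P,Q$ are polynomials in $W$ (see \cite[Section 3.1]{pak}). Since $W$ is a rational function of $P$ and $Q$, condition 2) shows that $W(x_1)=W(x_2)$ for all but finitely many pairs $x_1\neq x_2$ in $[a,b]$ with $Q(x_1)=Q(x_2)$.

If $q$ has one zero in $(a,b)$, such pairs accumulate to $(a,b)$, and so $W(a)=W(b)$. If $q$ has two zeros, let $e$ be the point between them with $Q(e)=Q(a)$. The pairs accumulate both to $(a,e)$ and to $(e,b)$. Hence $W(a)=W(e)=W(b)$.

b) By Theorem \ref{t1}, $P$ and $Q$ are trigonometric polynomials that are continuous functions of one continuous periodic function, namely $Q$. By \cite[Theorem 1.1]{pak2}, any such pair consists of polynomials in one trigonometric polynomial.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

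Since \eqref{cc} fails, $q\not\equiv0$. Let $c_1,\dots,c_k$ be the poles in $[0,2\pi)$. By Lemma \ref{l3}, $k\ge1$ and $q(c_j)=0$ for all $j$.

\medskip\noindent
\emph{The poles satisfy \eqref{ineq}.} Put $Z=\max z_*$ and $E=z_*^2/2+Q$. The function $E$ is periodic and $|E'|\le Z|p|$. So its oscillation is at most $VZ/2$. Since $E(c_j)=Q(c_j)$, for all $x$ we get
$$z_*(x)^2/2+Q(x)\le Q(c_j)+VZ/2 .$$
At a maximum point of $z_*$ this gives $Z^2\le2D+VZ$, whence $Z\le V+\sqrt{2D}$. At a maximum point of $Q$ it then gives \eqref{ineq}.

\medskip\noindent
\emph{A local maximum of $Q$ cannot be the only pole.} Suppose it is. Proposition \ref{main} provides infinitely many pairs $x_1\ne x_2$, arbitrarily close to each other, at which $P$ and $Q$ take equal values. By \cite[Lemma 2.2]{pak2}, the field $\R(P,Q)$ is generated either by $\tan(mx/2)$ for some $m\geq 1$, or by a trigonometric polynomial $W$. The first case is impossible, because $\tan(mx/2)$ is locally injective.

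In the second case $P$ and $Q$ are rational functions of $W$. The function $W$ takes every complex value at some complex $x$, while $P$ and $Q$ are entire. So these rational functions are polynomials, and \eqref{cc} holds, a contradiction.

This proves the first assertion of the theorem. Indeed, if only one zero of $q$ satisfied \eqref{ineq}, it would be both the maximum point of $Q$ and the only pole.

\medskip\noindent
\emph{The case of simple zeros.} Let $c$ be a pole. Then
\begin{equation}\label{loc}
z_*(x)^2/2=Q(c)-Q(x)-\int_c^xpz_* .
\end{equation}
Let $M(\delta)$ be the maximum of $z_*$ on $[c-\delta,c+\delta]$. By \eqref{loc}, $M(\delta)^2=O(\delta^2+\delta M(\delta))$, so $z_*(x)=O(|x-c|)$. On the side of $c$ where $p(c)(x-c)\ge0$, formula \eqref{loc} then gives
$$0\le z_*(x)^2/2\le-q'(c)(x-c)^2/2+o\bigl((x-c)^2\bigr).$$
Hence $q'(c)<0$. So all poles are local maxima of $Q$, and therefore $k\ge2$.

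Consider the system $\dot x=z$, $\dot z=-pz-q$ on the cylinder $\R/2\pi\mathbb Z\times\R$. Each point $(c_j,0)$ is a hyperbolic saddle. Put $\kappa_j=p(c_j)/(2\sqrt{|q'(c_j)|})$. The eigenvalues of the saddle are
$$\sqrt{|q'(c_j)|}\,\Bigl(-\kappa_j\pm\sqrt{1+\kappa_j^2}\Bigr),$$
so its hyperbolicity ratio is $r_j=\exp(2\operatorname{arsinh}\kappa_j)$.

The graph of $z_*$ is a polycycle with these vertices. The passage near the $j$-th saddle has the form $h\mapsto h^{r_j}(C_j+o(1))$ with $C_j>0$ (see \cite[Chapter 5]{rou}). Hence the return map above the polycycle is $h\mapsto h^{r_1\cdots r_k}(C+o(1))$ with $C>0$. By Lemma \ref{l3} this map is the identity. So $r_1\cdots r_k=1$, which is \eqref{rel}. \qed

\section{Planar systems}

\subsection{Proof of Theorem \ref{t3}}

Put $I=\int A\,d\theta$. The orbits of \eqref{sys} near the origin satisfy $(1+r^{n-1}B)\,dr=r^n\,dI$. If $I$ and $B$ are polynomials in a trigonometric polynomial $W$, then every small solution is a function of $W$. So the origin is a center.

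Conversely, assume that the origin is a center. The return map of \eqref{cher} on $[0,2\pi]$ is the square of the return map on $[0,\pi]$, and the latter is increasing. Hence \eqref{cher} has a center on every segment of length $\pi$. Here
$$P=(n-1)I-B,\qquad q=-(n-1)AB,$$
and $q$ has exactly two zeros per period $\pi$. By Theorem \ref{t1}, $P$ is periodic and $\lambda_+=\lambda_-$.

The function $w=(n-1)I$ is a solution of \eqref{w}, because $w-P=B$ does not vanish. Thus $w(x_+(t))$ and $w(x_-(t))$ solve the same equation \eqref{L} with the same initial value, and so they coincide. It follows that the trigonometric polynomials $I$ and $B=w-P$ are continuous functions of $Q$. It remains to apply \cite[Theorem 1.1]{pak2}. \qed

\subsection{A center with four zeros}\label{ex}

The quadratic system $\dot\zeta=i\zeta+\zeta^2+i\delta\bar\zeta^2$, where $\zeta=x+iy$ and $\delta\in\R$, has a center of Lotka--Volterra type (see \cite{zol}). For this system
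$$A=\cos\theta+\delta\sin3\theta,\qquad B=\sin\theta+\delta\cos3\theta .$$
So \eqref{cher} is an equation with a center whose coefficients are
$$p=4\delta\sin3\theta,\qquad q=-\tfrac12\sin2\theta-\delta\cos2\theta-\tfrac12\delta^2\sin6\theta .$$
For small $\delta\neq0$ the function $q$ has exactly four zeros on $[0,2\pi)$, all simple. With $\varphi=\arctan2\delta$ we have
$$P=-\tfrac43\delta\cos3\theta,\qquad Q=\tfrac14\sqrt{1+4\delta^2}\,\cos(2\theta+\varphi)+\tfrac1{12}\delta^2\cos6\theta .$$
Suppose that \eqref{cc} holds. By \cite[Theorem 1.1]{pak2}, the functions $\cos6\theta$ and $\cos(2\theta+\varphi)$ are then polynomials in one trigonometric polynomial. This is impossible, since
$$\int_0^{2\pi}\cos^3(2\theta+\varphi)\,d(\cos6\theta)=\tfrac32\pi\sin3\varphi\neq0 .$$

\subsection{Proof of Theorem \ref{t4}}

The orbits of \eqref{lien} are described by \eqref{w}. For small $\tau\ge0$, let $\xi_-(\tau)\le0\le\xi_+(\tau)$ be the solutions of $Q=\tau$. For small $T$, the substitution $x=\xi_\pm(T-t)$ turns \eqref{w} into \eqref{L} with
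$$\lambda(t)=P(\xi_\pm(T-t)),\qquad 0\le t\le T .$$
For small $x_1,x_2$ of the same sign we have
$$|P(x_1)-P(x_2)|\le\bigl(|P'(0)|+o(1)\bigr)|x_1-x_2|,\qquad |Q(x_1)-Q(x_2)|\ge\bigl(q'(0)/2-o(1)\bigr)|x_1-x_2|^2 .$$
Hence $\lambda$ satisfies the hypothesis of Theorem \ref{slit} with
$$C=|P'(0)|\sqrt{2/q'(0)}+o(1)<2\sqrt2 .$$

The two real solutions that meet $\lambda$ at a time $s<T$ form the arc of an orbit with turning point $x=\xi_\pm(T-s)$. So every small orbit crosses each of the half-planes $\pm x>0$ along such an arc. The map $f$ identifies two distinct points of $\overline\Hp$ exactly when they lie in $[v^-,v^+]$ and, viewed as points of the axis $x=0$, are the ends of one such arc.

If $P\circ\xi_+=P\circ\xi_-$, the arcs in the two half-planes have the same ends. So all small orbits are closed.

Conversely, assume that all small orbits are closed. Take one of them, with turning points $\xi_+(T_1)$ and $\xi_-(T_2)$. Let $f_1$ be the map for the right half-plane with $T=T_1$, and $f_2$ the map for the left half-plane with $T=T_2$. These maps have the same segment $[v^-,v^+]$, and they identify the same pairs of points. Therefore $\Phi=f_2\circ f_1^{-1}$ is a well-defined homeomorphism of $\overline\Hp$, conformal outside the slit of $f_1$.

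By Theorem \ref{slit}, b), the slit is a quasiconformal image of a segment. Such arcs are conformally removable, so $\Phi$ is conformal in $\Hp$. By \eqref{norm}, $\Phi(w)=w+o(1)$ at infinity. Thus $\Phi$ is the identity, and $f_1=f_2$. Now \eqref{norm} gives $T_1=T_2$, and
$$P(\xi_+(T_1))=f_1(v^+)=f_2(v^+)=P(\xi_-(T_1)).$$
Since $T_1$ is an arbitrary small positive number, the theorem is proved. \qed

\end{document}
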